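# Characterizing the Collusion Resistance of Constrained Pseudorandom Functions from Random Oracles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a constrained pseudorandom function on $n$-bit inputs, where an authority issues keys, and each key evaluates the function only on the inputs that satisfy its constraint. The objective is to hide the value at an input from any $t$ colluding keys that all reject it. From one-way functions, the state of the art supports a constant number $t$ of keys and CNF constraints of constant width $w$. We prove that both restrictions are necessary for black-box constructions: for $t\ge5$, an efficient secure scheme exists in the random oracle model if and only if $t$ and $w$ are both bounded. For bit-fixing constraints, we show that resisting $t$ keys costs $n^{\Omega(t)}$ for $15\le t\le\sqrt n$, which matches the known construction up to a constant in the exponent. Moreover, once clauses of unbounded width are allowed, five keys break every efficient scheme. To establish these results, we adapt the enhanced cutset bound of coded caching to random oracles.

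## I. Introduction

A constrained pseudorandom function (CPRF) lets the owner of a master key delegate the evaluation of a pseudorandom function on a chosen set of inputs [2]–[4]. Its applications include broadcast encryption with optimal ciphertext length and non-interactive key distribution [2]. These applications need *collusion resistance*: users who pool their keys should learn nothing about an input that none of them may evaluate.

Prefix constraints can be supported from one-way functions alone, using the tree construction of [5]. For richer constraints, collusion-resistant schemes have been built from multilinear maps [2] and obfuscation [6]. Single-key schemes are known from lattices for general circuits [7], and from random oracles for inner products [9]. Davidson, Katsumata, Nishimaki, Yamada and Yamakawa [8] showed that one-way functions suffice for CNF constraints of width $w$ and $t$ colluding keys, provided that $t$ and $w$ are constants. This includes bit-fixing constraints, for which $w=1$. To our knowledge, it has remained open whether symmetric-key tools can remove either restriction, or even give unbounded collusion resistance.

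In this paper, we answer this question negatively for black-box constructions. For every efficient scheme in the random oracle model, we give an attack that uses polynomially many queries and succeeds as soon as $t$ is unbounded, or $w$ is unbounded and $t\ge5$. The algorithms of the scheme may be nonlinear, may query the oracle adaptively, and may use it during key generation.

Our starting point is the enhanced cutset bound of Yu, Maddah-Ali and Avestimehr [1, Lemma 2]. That bound serves the users of a cache network one at a time, and makes the cache and the decoded file of each user public before turning to the next. The successive conditional entropies of the files then add up to at most the size of one broadcast message. We let the secret state of the authority play the role of that message. The files are values of the function, and the caches are auxiliary oracles sampled by the attacker. The bound then shows that most files are predictable from the earlier ones.

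The main difficulty is to obtain these files. A constrained key is tied to the real oracle, and its holder cannot tell which oracle entries the authority used. We overcome this with a hybrid argument in which one part of the coalition finds the entries that matter, and the other part does the evaluation.

Section II states the model and the problem, and Section III presents the results. Section IV derives the characterization from a general converse, which is proved in Section V. The supporting lemmas are proved in the appendices.

## II. System Model and Problem Formulation

We write $[k]=\{1,\dots,k\}$ and measure entropy in nats.

### A. System Model

All parties have access to an oracle $O$, which is a uniformly random function from a finite domain to $\{0,1\}$. An oracle with longer outputs is modeled by one query per output bit. A *constraint* is a function $c:\{0,1\}^n\to\{0,1\}$, and it *accepts* $x$ if $c(x)=1$.

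A scheme for a class of constraints operates in two phases.

- In the key distribution phase, a randomized algorithm $\mathsf{Setup}^O$ produces a master key $S$. For each requested constraint $c$, the algorithm $\mathsf{Constrain}^O(S,c)$ uses fresh coins to produce a key $Z_c$.
- In the evaluation phase, deterministic algorithms compute $F^O(S,x)$ and $\mathsf{Eval}^O(Z_c,x)$. The range of $F$ has at least two elements.

The scheme has *cost* $T\ge 1$ if, in every call to any of the four algorithms, the number of oracle queries plus the number of coins is at most $T$. Key lengths and local computation are not restricted. The scheme has *error* $\epsilon$ if, whenever $c$ accepts $x$,

$$\Pr\big[\mathsf{Eval}^O(Z_c,x)\ne F^O(S,x)\big]\le\epsilon, \tag{1}$$

where the probability is over the coins and the oracle.

### B. Problem Definition

A *$t$-key attacker* chooses in advance a target $x^*$ and at most $t$ constraints that reject $x^*$. It receives their keys and may query $O$. Its local computation is unbounded. We say that it *breaks* the scheme if it outputs $F^O(S,x^*)$ with probability at least $0.9$.

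A family of schemes indexed by a security parameter $\lambda$ is *$t$-secure* if every $t$-key attacker with polynomially many queries has negligible advantage in distinguishing $F^O(S,x^*)$ from a uniform value. An attacker that breaks the scheme has advantage at least $0.4$. We do not give the attacker evaluation queries or adaptive key requests, so our converse also applies to the usual stronger notions of security.

We aim to determine when a $t$-secure family with polynomial cost and negligible error exists for CNF constraints of width $w$, that is, conjunctions of clauses with at most $w$ literals each.

### C. Related Works

The construction of [8] gives a $t$-secure scheme with zero error and cost at most $\lambda(2n+1)^{tw}$. We recall a random-oracle version of it in Appendix D.

Without an oracle, tight bounds are known for the related problem of zero-message broadcast encryption [10], [11]. They do not carry over to our model. For example, against one colluder, a one-way function reduces the storage from about $n$ keys to about $\log n$ keys [10]. The lower bounds of [12], [13] apply to schemes with a prescribed combinatorial structure.

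Black-box separations are known for key agreement [14], [15], identity-based encryption [16], and public-key predicate encryption [17]. In the last two settings, the attacker can run the encryption algorithm for the target by itself. In a CPRF, evaluating the target requires a secret that the attacker does not hold.

From these works we borrow the idea of discovering hidden oracle queries through repeated sample runs. Predicting from a posterior sample is a variant of the halving method in online learning [19]. We also use the basic fact that a decision tree reads every variable to which its output is sensitive [20].

## III. Main Results

**Theorem 1.** There is an absolute constant $\gamma>0$ such that the following holds for every scheme with $n$-bit inputs, cost $T$ and error $\epsilon$.

1. Suppose the scheme supports the $n$ constraints "$x_j=0$". If $t\ge5$, $\epsilon\le\gamma n^{-6}T^{-8}$, and

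$$T\le\frac{\lfloor n/t\rfloor^{\lfloor t/5\rfloor}}{4000\,n}, \tag{2}$$

then a $t$-key attacker breaks the scheme with $O(n^3T^5)$ queries.

2. Suppose the scheme supports all single clauses of width at most $w$, where $w\ge2$. If $\epsilon\le\gamma T^{-32}$ and

$$8\cdot10^9\,T^4\le\lfloor n/(3w)\rfloor^{\lfloor w/2\rfloor}, \tag{3}$$

then a five-key attacker breaks the scheme with $O(T^{17})$ queries.

**Corollary 1.** Let $n=\lambda$, $t=t(\lambda)\ge5$ and $w=w(\lambda)\ge1$. A $t$-secure family for CNF constraints of width $w$, with polynomial cost and negligible error, exists if and only if $t$ and $w$ are both bounded.

*Remark 1.* A random oracle provides one-way functions and collision-resistant hash functions that are secure against unbounded attackers with polynomially many queries. By the standard argument [14], [18], Corollary 1 therefore rules out fully black-box constructions from these primitives outside the range covered by [8]. In particular, it rules out fully collusion-resistant CPRFs for bit-fixing constraints, and five-key CPRFs for DNF formulas or circuits.

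*Remark 2.* For $15\le t\le\sqrt n$ and large $n$, the right side of (2) is $n^{\Omega(t)}$. This matches the cost of [8] at $w=1$, up to the constant in the exponent and the factor $\lambda$. The same bound applies to inner-product constraints, because $x_j=0$ is such a constraint.

*Remark 3.* Viewing $x$ as the indicator of a revoked set, part 1 is a lower bound for zero-message broadcast encryption with $n$ users. For many colluders, a random oracle can save at most a constant factor in the exponent of the basic scheme of [10].

Both parts of Theorem 1 follow from one converse, which depends only on the following pattern in the constraint class.

**Definition 1.** A *$(D_1,D_2,P)$-grid* consists of inputs $x_{ab}$ and sets of constraints $J_a$ and $I_b$, for $a\in[D_1]$ and $b\in[D_2]$, such that:

- every constraint in $J_a\cup I_b$ rejects $x_{ab}$;
- each $x_{a'b'}$ with $a'\ne a$ is accepted by some constraint in $J_a$;
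- each $x_{a'b'}$ with $b'\ne b$ is accepted by some constraint in $I_b$;
- $|\bigcup_aJ_a|\le P$, and $|I_b|\le P$ for every $b$.

**Theorem 2.** Suppose a scheme of cost $T$ and error $\epsilon$ supports a $(D_1,D_2,P)$-grid. Let $B=(P+1)T$ and $L=6.4\cdot10^7B^3T$. If

$$D_1\ge L,\qquad D_2\ge4000B,\qquad \epsilon\le\frac1{3L^2}, \tag{4}$$

then there is an attacker that requests the keys of $J_a\cup I_b$ for one pair $(a,b)$, makes at most $2LT$ queries, and breaks the scheme.

*Remark 4.* These results do not cover wide clauses with at most four keys, schemes with large error, or non-black-box constructions.

## IV. Proof of Theorem 1

In this section, we assume Theorem 2 and exhibit a grid for each part of Theorem 1. In both grids, a part of the input is divided into blocks of $k$ coordinates. Each grid input has exactly one $1$ in every block and is zero elsewhere.

### A. Proof of part 1

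Let $\tau=\lfloor t/5\rfloor$ and $k=\lfloor n/t\rfloor$, and use $5\tau$ blocks. The row index $a$ lists the positions of the ones in the first $4\tau$ blocks. The column index $b$ lists them in the other $\tau$ blocks. Let $J_a$ and $I_b$ consist of the constraints "$x_j=0$" for the positions $j$ listed by $a$ and $b$, respectively.

These $5\tau\le t$ constraints reject $x_{ab}$. If $a'\ne a$, then $x_{a'b'}$ is zero at some position listed by $a$, and the same holds for columns. Hence we have a grid with

$$D_1=k^{4\tau},\qquad D_2=k^\tau,\qquad P=4\tau k.$$

Since $P+1\le n$, we have $B\le nT$. Inequality (2) gives $D_2\ge4000nT\ge4000B$ and $D_1\ge(4000nT)^4\ge L$. Finally, $L=O(n^3T^4)$, so (4) holds when $\gamma$ is small enough. The attacker makes $2LT=O(n^3T^5)$ queries.

### B. Proof of part 2

Let $h=\lfloor w/2\rfloor$, $k=\lfloor n/(3w)\rfloor$ and $K=8\cdot10^9T^4$. By (3), $K\le k^h$. Form four row groups of $h$ blocks each, and one column group of $2h$ blocks. A *pattern* of a group is a choice of one position in each of its blocks. Select $K$ patterns for each row group and $K^2$ patterns for the column group.

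For a pattern $\sigma$, let $c_\sigma$ be the clause stating that at least one position of $\sigma$ holds a zero. Its width is at most $w$. It accepts a grid input exactly when the input's pattern in that group differs from $\sigma$.

Let $a$ list four selected row patterns, and let $b$ be a selected column pattern. Let $J_a$ and $I_b$ consist of the corresponding clauses, five in total. This is a grid with

$$D_1=K^4,\qquad D_2=K^2,\qquad P=4K.$$

We have $B\le5KT$. Thus $L\le8\cdot10^9K^3T^4=D_1$ and $4000B\le D_2$. Since $L=O(T^{16})$, Theorem 2 gives the claim.

### C. Proof of Corollary 1

If $t$ and $w$ are bounded, the scheme in Appendix D suffices. Conversely, consider a family with polynomial cost and negligible error.

If $t$ is unbounded, apply part 1 with $\min\{t,\lfloor\sqrt n\rfloor\}$ in place of $t$. If $w$ is unbounded, apply part 2 with $\min\{w,\lfloor\sqrt n\rfloor\}$ in place of $w$. In either case, the right side of (2) or (3) exceeds every fixed polynomial along an infinite sequence of $\lambda$. The family is then broken infinitely often with polynomially many queries, so it is not $t$-secure. ∎

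## V. Proof of Theorem 2

The proof has two steps. In Step 1, we define a reference process that is helped by a genie, and show that it predicts the function. In Step 2, we show that the coalition can do the work of the genie. We use the parameters

$$N=40B,\qquad m=8000B^2,\qquad \kappa=2mT,$$

for which $L=100N\kappa$.

**The secret state.** Run $\mathsf{Setup}$, and then run $\mathsf{Constrain}$ once for every constraint in $\bigcup_aJ_a$. Keys that the attacker does not request are discarded, so this does not change the game. Let $V$ be the list of all coins and oracle answers used in these calls.

A value $\nu$ of $V$ determines a master key $S(\nu)$, the keys just generated, a set $Q(\nu)$ of queried points, and the answers at those points. Write $S=S(V)$ and $Q=Q(V)$. The calls consume at most $B$ bits, so

$$H(V)\le B,\qquad |Q|\le B. \tag{5}$$

For any oracle $G$, let $G[\nu]$ denote $G$ overwritten on $Q(\nu)$ with the answers in $\nu$. Given $V$, the oracle $O$ is uniform among the oracles satisfying $O[V]=O$.

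**Random choices.** We identify $x_{ab}$ with the *cell* $(a,b)$. Draw the following uniformly and independently:

- a row $a$, columns $b_1,\dots,b_N$, and an index $v\in[N]$;
- cells $y_1,\dots,y_L$ and $z_1,\dots,z_m$;
- auxiliary oracles $G_1,\dots,G_N$.

Put $x_u=x_{ab_u}$ and $b=b_v$. A *row evaluation* at a cell outside row $a$ runs $\mathsf{Eval}$ with the key of the first constraint in $J_a$ that accepts the cell. At a cell in row $a$, it does nothing. *Column evaluations* are defined in the same way from $I_b$.

We repeatedly use the following lemma, which is proved in Appendix A.

**Lemma 1.** Let $\Omega$ be independent of $(V,O)$, and let $G$ be a uniform oracle independent of $(V,O,\Omega)$. Suppose a deterministic procedure with input $(V,\Omega)$ adaptively queries $O$ on a set $U$. Let $O'$ equal $O$ on $Q\cup U$, and $G$ elsewhere. Then the procedure runs identically on $O$ and $O'$, and $(V,\Omega,O')$ has the same distribution as $(V,\Omega,O)$.

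### Step 1: The reference process

Perform the row evaluations at $y_1,\dots,y_L$ with the oracle $O$, and let $\Pi$ be the set of queried points. The process maintains a set $E_u$ of known points and a public record $\mathcal K_u$. Initially $E_1=\Pi$, and $\mathcal K_1$ consists of $a$, the cells $y_j$, the set $\Pi$, and the values of $O$ on $\Pi$. Round $u=1,\dots,N$ proceeds as follows.

1. Using fresh coins, sample $\hat V_u$ from the conditional distribution of $V$ given $\mathcal K_u$.
2. Let $O_u$ equal $O$ on $E_u$, and $G_u$ elsewhere. Define
$$\phi_u(\nu)=F^{O_u[\nu]}(S(\nu),x_u).$$
Compute $\hat W_u=\phi_u(\hat V_u)$, and let $\Lambda_u$ be the set of points queried in this computation.
3. The genie reveals $W_u=\phi_u(V)$.
4. Set $E_{u+1}=E_u\cup\Lambda_u$. Form $\mathcal K_{u+1}$ by adding $b_u$, $G_u$, $\hat V_u$, $W_u$ and the values of $O$ on $\Lambda_u$ to $\mathcal K_u$.

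The process does not use $v$ or the keys of $I_b$. Its prediction for the true value at $x_u$ uses the real oracle:

$$Y_u=F^{O[\hat V_u]}(S(\hat V_u),x_u).$$

**Lemma 2.** The predictions satisfy

$$\sum_{u=1}^N\Pr\big[Y_u\ne F^O(S,x_u)\big]\le2B.$$

This lemma is where the enhanced cutset bound is used. Its proof is in Appendix B.

### Step 2: Removing the genie

The attacker chooses the target $x_v=x_{ab}$ and requests the keys of $J_a\cup I_b$. It computes $\Pi$ as above. It also performs the column evaluations at $z_1,\dots,z_m$ with the oracle $O$, and records the set $A$ of queried points with their values.

It then runs rounds $1,\dots,v-1$, replacing $W_u$ by the result $W'_u$ of a column evaluation at $x_u$. In this evaluation, it answers queries in $E_u\cup A$ according to $O$, and all other queries according to $G_u$. If $b_u=b$, it sets $W'_u=\bot$. It gives up if its record ever has probability zero under the reference process. Finally, it samples $\hat V_v$ and outputs $Y_v$.

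Sampling $\hat V_u$ and computing $W'_u$ require no new queries to $O$. Hence the attacker makes at most $(L+m+N)T\le2LT$ queries.

Couple the attacker and the reference process by giving them the same coins. They coincide until the first round in which $W'_u\ne W_u$. We may therefore analyze $W'_u$ with the set $E_u$ of the reference process.

**Lemma 3.** Conditioned on any value of $v$, for every $u<v$,

$$\Pr[W'_u\ne W_u]\le\frac1{D_2}+\frac{2B}m+\epsilon+\kappa\Big(\frac1L+\frac1{D_1}+2L\epsilon\Big). \tag{6}$$

The proof is in Appendix C. By (4), each of

$$\frac N{D_2},\qquad\frac{2BN}m,\qquad\frac{N\kappa}L,\qquad\frac{N\kappa}{D_1},\qquad N(1+2\kappa L)\epsilon$$

is at most $0.01$. A union bound over $u<v$ shows that the attacker deviates from the reference process with probability at most $0.05$.

Since $v$ is uniform and independent of the reference process, Lemma 2 shows that the reference prediction $Y_v$ is wrong with probability at most $2B/N=0.05$. The attacker thus succeeds with probability at least $0.9$. ∎

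## VI. Conclusion

We showed that, for $t\ge5$, random oracles yield efficient $t$-secure constrained pseudorandom functions for width-$w$ CNF constraints exactly when $t$ and $w$ are bounded. The converse applies the enhanced cutset bound to function values under auxiliary oracles, which the colluding users are able to compute. It remains open whether two keys already suffice against wide clauses, and whether the method extends to broadcast encryption with short but nonempty ciphertexts.

## Appendix A: Proof of Lemma 1

The two oracles agree at every point that the procedure queries, so the two runs are identical. Now condition on $V$, on $\Omega$, and on the queries and answers of the procedure. This fixes $O$ on $Q\cup U$ and leaves its other entries independent and uniform. The entries of $O'$ have the same conditional distribution. ∎

## Appendix B: Proof of Lemma 2

We first bound the errors under the auxiliary oracles. Let $\mathcal K'_u=(\mathcal K_u,b_u,G_u)$. The pair $(b_u,G_u)$ is independent of $(V,\mathcal K_u,\hat V_u)$. Hence, given $\mathcal K'_u$, the function $\phi_u$ is fixed, and $V$ and $\hat V_u$ are independent and identically distributed. The same is then true of $W_u$ and $\hat W_u$. Using $p\ge1+\ln p$, we obtain

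$$\Pr[\hat W_u=W_u]=\mathbb E\big[p(W_u\mid\mathcal K'_u)\big]\ge1-H(W_u\mid\mathcal K'_u). \tag{7}$$

The value $W_u$ can be decoded from $V$ and $\mathcal K'_u$, and both $W_u$ and $\mathcal K'_u$ are public in the next round. Therefore

$$
\begin{aligned}
H(V\mid\mathcal K_u)&=H(V\mid\mathcal K'_u)\\
&=H(W_u\mid\mathcal K'_u)+H(V\mid\mathcal K'_u,W_u)\\
&\ge H(W_u\mid\mathcal K'_u)+H(V\mid\mathcal K_{u+1}).
\end{aligned}
$$

This is the recursion of [1]. Summing it over $u$, and using (5) and (7), gives

$$\sum_{u=1}^N\Pr[\hat W_u\ne W_u]\le H(V)\le B. \tag{8}$$

Next, whenever $\Lambda_u$ meets $Q\setminus E_u$, a new point of $Q$ enters the known set. This happens at most $|Q|$ times, so

$$\sum_{u=1}^N\Pr[\Lambda_u\cap(Q\setminus E_u)\ne\emptyset]\le B. \tag{9}$$

It remains to pass to the real oracle. Let $O^*=O_u[V]$, which equals $O$ on $Q\cup E_u$ and $G_u$ elsewhere. Given $V$ and the coins, the reference process up to the sampling of $\hat V_u$ queries $O$ exactly on $E_u$ and does not use $G_u$. By Lemma 1, the tuples $(V,\hat V_u,x_u,O^*)$ and $(V,\hat V_u,x_u,O)$ have the same distribution. Consequently,

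$$\Pr\big[Y_u\ne F^O(S,x_u)\big]=\Pr\big[F^{O^*[\hat V_u]}(S(\hat V_u),x_u)\ne W_u\big].$$

The oracles $O^*[\hat V_u]$ and $O_u[\hat V_u]$ can differ only on $Q\setminus E_u$. So the computation on the right returns $\hat W_u$ unless $\Lambda_u$ meets $Q\setminus E_u$. Adding (8) and (9) proves the lemma. ∎

## Appendix C: Proof of Lemma 3

Fix $v$ and $u<v$. Then $x_u$ is a uniform cell, independent of $b$ and of all the cells $y_j$ and $z_j$.

Define the *column procedure* as the generation of the keys of $I_b$ from $S$, followed by the column evaluations at $z_1,\dots,z_m$. Let $Q'$ be the set of points queried during this key generation, so that $|Q'|\le B$. Let $p_1,p_2,\dots$ be the distinct points outside $Q$ that the whole procedure queries under $O$, in order. There are at most $B+mT\le\kappa$ of them.

For $i=0,\dots,\kappa$, define

$$O^{(i)}=\begin{cases}O&\text{on }Q\cup E_u\cup\{p_1,\dots,p_i\},\\ G_u&\text{elsewhere,}\end{cases}$$

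where points that do not exist are omitted. Then $W_u=F^{O^{(0)}}(S,x_u)$.

Let $\Omega$ collect all random choices and coins other than $G_u$ and the coins in $V$. Apply Lemma 1 to the procedure that runs the first $u-1$ reference rounds, and then runs the column procedure through its $i$th distinct query outside $Q$, or to its end. We obtain

$$(V,\Omega,O^{(i)})\ \overset{d}{=}\ (V,\Omega,O). \tag{10}$$

We compare $W'_u$ with $F^{O^{(\kappa)}}(S,x_u)$, and then compare consecutive hybrids.

### A. The last hybrid

The column procedure runs identically under $O$ and $O^{(\kappa)}$. In particular, it produces the same keys and the same sets $Q'$ and $A$. Except with probability $1/D_2$, we have $b_u\ne b$. By (1) and (10), the probability that $b_u\ne b$ and the column evaluation at $x_u$ under $O^{(\kappa)}$ differs from $F^{O^{(\kappa)}}(S,x_u)$ is at most $\epsilon$.

The oracle used to compute $W'_u$ can differ from $O^{(\kappa)}$ only on $(Q\cup Q')\setminus A$. By (10), the probability that the evaluation under $O^{(\kappa)}$ queries this set equals the same probability under $O$.

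To bound the latter, condition on $V$, $O$, $b$ and the coins of the column keys. This fixes the set $Q\cup Q'$, which has at most $2B$ points. The cells $x_u,z_1,\dots,z_m$ remain independent and uniform. Suppose a given point is queried at a fraction $\rho$ of the cells. Then it is queried at $x_u$ and at none of the $z_j$ with probability $\rho(1-\rho)^m\le1/m$. A union bound gives

$$\Pr\big[W'_u\ne F^{O^{(\kappa)}}(S,x_u)\big]\le\frac1{D_2}+\epsilon+\frac{2B}m. \tag{11}$$

### B. Consecutive hybrids

Fix $i\in[\kappa]$. For an oracle $G$ with $G[V]=G$, let $p_i(G)$ and $\Pi(G)$ be the point $p_i$ and the set $\Pi$ obtained when $G$ is used in place of $O$. Let $\bar G$ be $G$ with the entry at $p_i(G)$ flipped, and let $\bar G=G$ if that point does not exist.

Flipping this entry does not change the location of the $i$th new query. Hence, for fixed $(V,\Omega)$, the map $G\mapsto\bar G$ is an involution on the oracles consistent with $V$. It follows that

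$$(V,\Omega,\bar O)\ \overset{d}{=}\ (V,\Omega,O). \tag{12}$$

Let $\mathcal E(G)$ be the event that $p_i(G)$ exists, $p_i(G)\notin\Pi(G)$, and

$$F^G(S,x_u)\ne F^{\bar G}(S,x_u).$$

The oracle $O^{(i-1)}$ agrees with $O$ on $Q$, on $\Pi$, and on $p_1,\dots,p_{i-1}$. So $p_i(O^{(i-1)})=p_i$ and $\Pi(O^{(i-1)})=\Pi$. If $O^{(i)}\ne O^{(i-1)}$, then the two oracles differ exactly at $p_i$, and $p_i\notin E_u\supseteq\Pi$. Thus a change in the value of $F$ between these hybrids implies $\mathcal E(O^{(i-1)})$. By (10), this event has the same probability as $\mathcal E(O)$.

To bound $\Pr[\mathcal E(O)]$, condition on $V$, $O$, $b$, the cells $z_j$, and the coins of the column keys. This fixes $p_i$ and $\bar O$. The cells $x_u,y_1,\dots,y_L$ remain independent and uniform. Call a cell $y$ *sensitive* if $F^O(S,y)\ne F^{\bar O}(S,y)$. If $\mathcal E(O)$ occurs, then one of the following three cases holds.

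1. The cell $x_u$ is sensitive, but no $y_j$ is. If a fraction $\rho$ of the cells is sensitive, this has probability $\rho(1-\rho)^L\le1/L$.
2. The first sensitive $y_j$ lies in row $a$. That cell is independent of $a$, so this has probability at most $1/D_1$.
3. Some sensitive $y_j$ lies outside row $a$. Since $p_i\notin\Pi$, the row evaluation at $y_j$ does not query $p_i$, and so it returns the same value under $O$ and $\bar O$. As $y_j$ is sensitive, this value is incorrect under one of the two oracles. By (1), (12) and a union bound over $j$, the unconditional probability of this case is at most $2L\epsilon$.

Summing over the $\kappa$ hybrids gives

$$\Pr\big[F^{O^{(\kappa)}}(S,x_u)\ne W_u\big]\le\kappa\Big(\frac1L+\frac1{D_1}+2L\epsilon\Big).$$

Together with (11), this proves (6). ∎

## Appendix D: Achievability for Corollary 1

The following scheme is a random-oracle version of the construction of [8].

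The master key contains an independent $\lambda$-bit seed $s_{U,\alpha}$ for every $U\subseteq[n]$ with $|U|\le tw$ and every assignment $\alpha\in\{0,1\}^U$. There are at most $(2n+1)^{tw}$ seeds. For $i\in[\lambda]$, the $i$th bit of $F^O(S,x)$ is

$$O\big(i,\ x,\ (s_{U,x_U})_U\big).$$

The key of a CNF $c$ contains every seed $s_{U,\alpha}$ such that $\alpha$ falsifies no clause of $c$ whose variables all lie in $U$. If $c$ accepts $x$, its key contains all the seeds needed at $x$. The error is therefore zero, and the cost is at most $\lambda(2n+1)^{tw}$.

Now suppose at most $t$ constraints reject $x^*$. Pick a falsified clause from each, and let $U$ be the union of their variables. None of the keys contains $s_{U,x^*_U}$. An attacker with $q$ queries hits a point defining $F^O(S,x^*)$ with probability at most $q2^{-\lambda}$. Unless it does, it cannot distinguish that value from a uniform one. Hence the scheme is $t$-secure. ∎

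## References

[1] Q. Yu, M. A. Maddah-Ali, and A. S. Avestimehr, "Characterizing the rate-memory tradeoff in cache networks within a factor of 2," *IEEE Trans. Inf. Theory*, vol. 65, no. 1, 2019. arXiv:1702.04563.

[2] D. Boneh and B. Waters, "Constrained pseudorandom functions and their applications," *ASIACRYPT*, 2013.

[3] A. Kiayias, S. Papadopoulos, N. Triandopoulos, and T. Zacharias, "Delegatable pseudorandom functions and applications," *ACM CCS*, 2013.

[4] E. Boyle, S. Goldwasser, and I. Ivan, "Functional signatures and pseudorandom functions," *PKC*, 2014.

[5] O. Goldreich, S. Goldwasser, and S. Micali, "How to construct random functions," *J. ACM*, vol. 33, no. 4, 1986.

[6] D. Boneh and M. Zhandry, "Multiparty key exchange, efficient traitor tracing, and more from indistinguishability obfuscation," *CRYPTO*, 2014.

[7] Z. Brakerski and V. Vaikuntanathan, "Constrained key-homomorphic PRFs from standard lattice assumptions," *TCC*, 2015.

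[8] A. Davidson, S. Katsumata, R. Nishimaki, S. Yamada, and T. Yamakawa, "Adaptively secure constrained pseudorandom functions in the standard model," *CRYPTO*, 2020.

[9] S. Servan-Schreiber, "Constrained pseudorandom functions for inner-product predicates from weaker assumptions," *ASIACRYPT*, 2024.

[10] A. Fiat and M. Naor, "Broadcast encryption," *CRYPTO*, 1993.

[11] C. Blundo and A. Cresti, "Space requirements for broadcast encryption," *EUROCRYPT*, 1994.

[12] M. Luby and J. Staddon, "Combinatorial bounds for broadcast encryption," *EUROCRYPT*, 1998.

[13] P. Austrin and G. Kreitz, "Lower bounds for subset cover based broadcast encryption," *AFRICACRYPT*, 2008.

[14] R. Impagliazzo and S. Rudich, "Limits on the provable consequences of one-way permutations," *STOC*, 1989.

[15] B. Barak and M. Mahmoody-Ghidary, "Merkle puzzles are optimal: An $O(n^2)$-query attack on any key exchange from a random oracle," *CRYPTO*, 2009.

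[16] D. Boneh, P. A. Papakonstantinou, C. Rackoff, Y. Vahlis, and B. Waters, "On the impossibility of basing identity based encryption on trapdoor permutations," *FOCS*, 2008.

[17] J. Katz and A. Yerukhimovich, "On black-box constructions of predicate encryption from trapdoor permutations," *ASIACRYPT*, 2009.

[18] O. Reingold, L. Trevisan, and S. Vadhan, "Notions of reducibility between cryptographic primitives," *TCC*, 2004.

[19] N. Littlestone, "Learning quickly when irrelevant attributes abound: A new linear-threshold algorithm," *Machine Learning*, vol. 2, 1988.

[20] N. Nisan, "CREW PRAMs and decision trees," *SIAM J. Comput.*, vol. 20, no. 6, 1991.
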